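\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\def\AAA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\calO{\mathcal{O}}
\def\frakm{\mathfrak{m}}
\def\bfd{\mathbf{d}}
\def\bff{\mathbf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short sieve for smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bucur and Kedlaya found the probability that several random hypersurfaces cut a smooth variety over a finite field in a smooth scheme of the expected dimension. We give a shorter proof of their theorem, including the prescribed local conditions and the uniform error bound. Singular points of high degree are excluded, for all of the hypersurfaces at once, by the pigeonhole principle in a space of jets. All other points are handled by one inclusion-exclusion inequality. The argument also replaces the polynomially decaying part of the error by an exponentially decaying one.
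\end{abstract}

\section{Introduction and results}

Over an infinite field, Bertini's theorem supplies smooth hyperplane sections of any smooth quasiprojective variety. Over a finite field, every hyperplane section may be singular. Poonen \cite[Theorem~1.1]{poonen} showed that smooth sections reappear, in a computable proportion, once hypersurfaces of large degree are allowed. We write $S_d$ for the space of forms of degree $d$ on $\PP^n$ over $\FF_q$, $H_f$ for the zero scheme of $f \in S_d$, and $X^\circ$ for the set of closed points of a scheme $X$.

\begin{theorem}[Poonen] \label{T:poonen}
If $X \subseteq \PP^n$ is quasiprojective and smooth of dimension $m$ over $\FF_q$, then as $d \to \infty$, the proportion of $f \in S_d$ making $H_f \cap X$ smooth of dimension $m-1$ tends to $\prod_{x \in X^\circ} (1 - q^{-(m+1)\deg(x)})$.
\end{theorem}

Each factor is the probability of having no singularity at one closed point, so the theorem says that these events become independent in the limit. Bucur and Kedlaya \cite{bk} established the same principle for $k$ hypersurfaces, with an error term. For $\bfd = (d_1,\dots,d_k)$, put $S_{\bfd} = \prod_i S_{d_i}$ and $\calO(\bfd) = \bigoplus_i \calO(d_i)$; for $\bff = (f_1,\dots,f_k) \in S_{\bfd}$, put $H_{\bff} = \bigcap_i H_{f_i}$. A singularity now occurs where the $f_i$ vanish and their differentials are dependent. The local factors therefore involve the proportion
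\[
L(q,m,k) = \prod_{j=0}^{k-1} (1 - q^{j-m})
\]
of linearly independent $k$-tuples in $\FF_q^m$. Our aim is to give a short proof of the following form of their theorem. The empty scheme counts as smooth of every dimension.

\begin{theorem} \label{T:main}
Let $\FF_q$ have characteristic $p$, and let $X \subseteq \PP^n$ be a quasiprojective subscheme over $\FF_q$ of dimension $m \geq 0$ whose closure has degree $\delta$. Suppose that $Z \subseteq X$ is a finite subscheme, with $z = \dim_{\FF_q} H^0(Z,\calO_Z)$, and that $U = X \setminus Z$ is smooth of dimension $m$. Fix $1 \leq k \leq m+1$, positive integers $d_1 \leq \cdots \leq d_k$ with $d_1 \geq z$, and a set $T \subseteq H^0(Z,\calO_Z(\bfd))$. Let $\mathcal{P}_{\bfd}$ consist of those $\bff \in S_{\bfd}$ such that $\bff|_Z \in T$ and $H_{\bff} \cap U$ is smooth of dimension $m-k$. Then
\begin{multline} \label{eq:main}
\frac{\#\mathcal{P}_{\bfd}}{\#S_{\bfd}} = \frac{\#T}{q^{kz}} \prod_{x \in U^\circ} \left(1 - q^{-k\deg(x)} + q^{-k\deg(x)} L(q^{\deg(x)},m,k)\right) \\
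+ O\left(q^{-(d_1-z+1)/(4m+4)} + d_k^m q^{-d_1/\max\{m+1,p\}}\right).
\end{multline}
The implied constant depends only on $n$ and $\delta$, and may be taken to increase with both.
\end{theorem}

This contains \cite[Theorem~1.2]{bk}, in which the first error term is $D^{-(2k-1)/m}$ with $D = d_1-z+1$. Indeed, $q^{-D/(4m+4)} \leq 2^{-D/(4m+4)}$ decays faster than any power of $D$, uniformly in $q$. Two slips in \cite{bk} affect the comparison. First, the order of $H^0(Z,\calO_Z(\bfd))$ is printed there as $q^z$ instead of $q^{kz}$. Second, the proof of \cite[Lemma~2.5]{bk} bounds $1 - L(q,m,k)$ by $kq^{-m-k+1}$, where it should have $kq^{-m+k-1}$. Once this is corrected, that argument yields the exponent $1/m$ instead of $(2k-1)/m$. Theorem~\ref{T:main} shows that the stated exponent is nevertheless valid.

The proof in \cite{bk} follows Poonen's division of the closed points into three ranges of degrees. In the highest range it proceeds by induction on the number of hypersurfaces. At each stage the smooth locus of a random partial intersection is covered by charts with local coordinates, and the degrees of the resulting derivatives are tracked by Cramer's rule. On each chart one shows first that the critical locus is probably finite, and then that the next hypersurface probably misses its points of high degree. This two-stage argument is also the one used in recent versions of the sieve, such as \cite{bertucci, ono-swaminathan}.

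We work instead with one fixed variety $B$, which parametrizes the singular jets of $k$-tuples of functions in the ambient coordinates. Such a jet has $N = k(n+1)$ entries, while $\dim B < N$. A singular point of $H_{\bff} \cap U$ gives a solution of $N$ equations on $B$, so one of the equations must fail to lower the dimension there. A single estimate shows this to be unlikely (Lemma~\ref{L:high}). There is no induction on $k$, no choice of local coordinates, and no distinction between isolated points and components of positive dimension. The low and medium ranges are then replaced by one combinatorial inequality (Lemma~\ref{L:sieve}), which also accounts for the better error term.

We keep three ingredients of \cite{poonen}: interpolation, B\'ezout's theorem, and the essential idea of perturbing a polynomial by $p$-th powers. Sieving by a subvariety about which little is known except its codimension is the point of view of Ekedahl \cite{ekedahl}. Successive cuts by hypersurfaces of the form $u_j = h_j(x)^p$ appear in an existence argument of Svoray \cite{svoray}. Truncated inclusion-exclusion goes back to Brun, and we bound its tail by Rankin's trick. In the Grothendieck ring of varieties, inclusion-exclusion over sets of singular points was used by Vakil and Wood \cite{vakil-wood}, and general conditions on jets were treated by Bilu and Howe \cite{bilu-howe}. No result of these papers is assumed below.

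\section{Proofs}

Throughout, $\bff$ is uniformly distributed in $S_{\bfd}$, and implied constants depend only on $n$ and $\delta$ (note that $m \leq n$ and $k \leq n+1$). Let $K$ be an algebraic closure of $\FF_q$. The degree of a $K$-point is that of the closed point below it.

Let $\Sigma(\bff) \subseteq U^\circ$ be the set of closed points of $H_{\bff} \cap U$ at which this scheme is not smooth of dimension $m-k$. By the Jacobian criterion, $x \in \Sigma(\bff)$ exactly when the $f_i$ vanish at $x$ and their differentials on $U$ are linearly dependent at $x$. For $x \in U^\circ$ and $Q = q^{\deg(x)}$, put $\beta_x = Q^{-k}(1 - L(Q,m,k))$. The product in \eqref{eq:main} is then $\prod_x (1-\beta_x)$, and
\begin{equation} \label{eq:beta}
0 \leq \beta_x \leq Q^{-k} \sum_{j=0}^{k-1} Q^{j-m} \leq 2Q^{-m-1}.
\end{equation}
The letter $A$ always denotes a finite subset of $U^\circ$. We set
\[
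\deg(A) = \sum_{x \in A} \deg(x), \qquad \beta_A = \prod_{x \in A} \beta_x, \qquad \tau = \frac{\#T}{q^{kz}}.
\]

We begin with some standard facts, whose proofs we include for completeness. The first is Poonen's interpolation argument \cite[Lemmas~2.1, 2.5]{poonen}.

\begin{lemma} \label{L:interpolation}
If $Y \subseteq \PP^n$ is a finite subscheme and $d \geq 0$, then the restriction map $S_d \to H^0(Y,\calO_Y(d))$ has rank at least $\min\{d+1, \dim H^0(Y,\calO_Y)\}$.
\end{lemma}
\begin{proof}
The rank may be computed over $K$, where after a change of coordinates $Y \subseteq \AAA^n$. Let $R_i \subseteq H^0(Y,\calO_Y)$ be the image of the polynomials of degree at most $i$. If $R_i = R_{i+1}$, then $R_i$ contains $1$ and is stable under multiplication by the coordinates, so it is the whole ring. Thus the chain $0 \subseteq R_0 \subseteq R_1 \subseteq \cdots$ increases strictly until it reaches $H^0(Y,\calO_Y)$.
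\end{proof}

\begin{cor} \label{C:independence}
If $(m+1)\deg(A) \leq d_1+1$, then $A \subseteq \Sigma(\bff)$ with probability $\beta_A$. If $(m+1)\deg(A) \leq d_1-z+1$, then the probability that both $A \subseteq \Sigma(\bff)$ and $\bff|_Z \in T$ is $\tau\beta_A$.
\end{cor}
\begin{proof}
The ring $\calO_{U,x}/\frakm_x^2$ has dimension $(m+1)\deg(x)$ over $\FF_q$. By Lemma~\ref{L:interpolation}, the images of $\bff$ in $(\calO_{U,x}/\frakm_x^2)^k$ for $x \in A$ (in any local trivializations) are uniform and independent. In the second case the same holds with $\bff|_Z$ included. At $x$, all $k$ entries lie in $\frakm_x/\frakm_x^2 \cong \FF_Q^m$ with probability $Q^{-k}$, and they are then dependent with probability $1 - L(Q,m,k)$.
\end{proof}

We use B\'ezout's theorem in the following form: intersecting a closed subset of a projective space over $K$ with a hypersurface of degree $d$ multiplies the sum of the degrees of its irreducible components by at most $d$. (Apply \cite[Theorem~I.7.7]{hartshorne} to each component not contained in the hypersurface.) Part (b) of the next lemma is the classical construction of equations by cones, as in \cite{mumford}. It is also used in \cite{bk}, and serves only to make the constants depend on $\delta$ instead of on equations for $X$.

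\begin{lemma} \label{L:degree}
Let $V \subseteq \AAA^n_K$ be a reduced locally closed subscheme of pure dimension $m$ whose closure $\overline{V}$ in $\PP^n_K$ has degree at most $\delta$. Write $t_1,\dots,t_n$ for the coordinates on $\AAA^n$ and $u_1,\dots,u_N$ for those on $\AAA^N$.
\begin{enumerate}
\item[(a)] Let $a,b$ be positive integers. A subset of $V \times \AAA^N$ cut out by polynomials of degree at most $a$ in $t$ and at most $b$ in $u$ has at most $\binom{m+N}{m} \delta a^m b^N$ irreducible components. In particular, $V$ has at most $\delta q^{m\ell}$ points with coordinates in $\FF_{q^\ell}$.
\item[(b)] At a smooth point $x$ of $V$, the gradients of the polynomials of degree at most $\delta$ vanishing on $V$ span the annihilator of the tangent space $T_xV$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Embed $\overline{V} \times \PP^N$ by the forms of bidegree $(a,b)$. The image has degree $\binom{m+N}{m} \deg(\overline{V}) a^m b^N$, and the given set is open in a linear section of it. Now apply B\'ezout's theorem to one hyperplane at a time. For the last assertion, take $N=0$ and the polynomials $t_i^{q^\ell} - t_i$.

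(b) Given a vector $w \notin T_xV$, we must find such a polynomial with nonzero derivative at $x$ along $w$. Let $\Pi \subseteq \PP^n$ be the $(m+1)$-plane through $x$ with directions $T_xV + Kw$. The lines joining $x$ to other points of $\overline{V}$ sweep out a set of dimension at most $m+1$, so a general linear space of codimension $m+2$ misses both these lines and $\Pi$. Projection from it gives a finite map $\pi: \overline{V} \to \Pi$ such that $\pi^{-1}(x) = \{x\}$ and $d\pi$ is the identity on $T_xV$. By Nakayama's lemma, $\pi$ is a closed immersion over a neighborhood of $x$. Hence $\pi(\overline{V})$ is a hypersurface in $\Pi$ of degree at most $\delta$, smooth at $x$ with tangent space $T_xV$. Its equation, composed with the projection, is the required polynomial.
\end{proof}

We come to the main step.

\begin{lemma} \label{L:high}
For any real $e > 0$, the probability that $\Sigma(\bff)$ contains a point of degree greater than $e$ is
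\[
O\left( \sum_{i=1}^k d_i^m q^{-\min\{e,\, d_i/p\}} \right).
\]
\end{lemma}
\begin{proof}
It is enough to consider the points in one of the $n+1$ standard charts $\AAA^n$. Put $V = (U \cap \AAA^n)_K$, regard the $f_i$ as polynomials in $t_1,\dots,t_n$, and write $\partial_s = \partial/\partial t_s$. With $N = k(n+1)$, form the list
\[
F = (F_1,\dots,F_N) = (\partial_1 f_1,\dots,\partial_n f_1, f_1,\ \dots,\ \partial_1 f_k,\dots,\partial_n f_k, f_k),
\]
in which each $f_i$ comes after its derivatives. Group the coordinates of $u \in \AAA^N$ in the same way as $(v_1,c_1,\dots,v_k,c_k)$, viewing $v_i$ as a linear form on $K^n$. Define
\[
B = \{(x,u) \in V \times \AAA^N : c_1 = \cdots = c_k = 0, \text{ and } v_1,\dots,v_k \text{ are dependent on } T_xV\}.
\]
Then $x \in V$ lies over a point of $\Sigma(\bff)$ if and only if $(x,F(x)) \in B$.

We need two properties of $B$. First, it is cut out in $V \times \AAA^N$ by the $c_i$ and the minors of size $n-m+k$ (if any) of the matrix whose rows are the $v_i$ and the gradients in Lemma~\ref{L:degree}(b). These equations have degree at most $n\delta$ in $t$ and at most $k$ in $u$. Second, at any point of $B$, some $v_i$ lies in the span of the other $k-1$ and the annihilator of $T_xV$. Counting parameters for $x$, for the other forms, and for $v_i$ gives
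\[
\dim B \leq m + (k-1)n + (k-1+n-m) = N-1.
\]

For $0 \leq j \leq N$, put
\[
B_j = \{(x,u) \in B : u_1 = F_1(x), \dots, u_j = F_j(x)\}.
\]
Call a point $(x,u)$ \emph{high} if $\deg(x) > e$. We must bound the probability that $B_N$ contains a high point $y$. If it does, then the $N+1$ local dimensions $\dim_y B_0 \geq \cdots \geq \dim_y B_N$ lie in $\{0,\dots,N-1\}$, so $\dim_y B_{j-1} = \dim_y B_j$ for some $j$. A component of $B_j$ through $y$ of this dimension is also a component of $B_{j-1}$. It thus suffices to bound, for each $j \in \{1,\dots,N\}$, the probability of the event
\[
E_j: \quad \text{some irreducible component of $B_{j-1}$ has a high point and lies in $B_j$.}
\]

Say that $F_j$ is $f_i$ or one of its derivatives, and condition on the polynomials $F_1,\dots,F_{j-1}$. This fixes $B_{j-1}$, which has $O(d_i^m)$ components by Lemma~\ref{L:degree}(a) with $a = n\delta + d_i$ and $b = k$. Mark one high point on each component that has any. If $E_j$ occurs, then $F_j(x) = u_j$ at some marked point $(x,u)$.

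Fix a marked point, and let $g \in \FF_q[t_1,\dots,t_n]$ have degree less than $d_i/p$. Add $t_s g^p$ to $f_i$ if $F_j = \partial_s f_i$, and add $g^p$ to $f_i$ if $F_j = f_i$. This translation of $S_{\bfd}$ leaves $F_1,\dots,F_{j-1}$ unchanged and adds $g^p$ to $F_j$. Under our conditioning, $F_j(x)$ is therefore as likely to equal $u_j + g(x)^p$ as it is to equal $u_j$. By Lemma~\ref{L:interpolation}, applied to the closed point below $x$ with $d = \lceil d_i/p \rceil - 1$, there are at least $q^{\min\{e,\,d_i/p\}}$ possible values of $g(x)$, and their $p$-th powers are distinct. So $F_j(x) = u_j$ with probability at most $q^{-\min\{e,\,d_i/p\}}$. Summing over the marked points and over $j$ proves the lemma.
\end{proof}

The remaining points are handled by the following inequality. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed statement is true or false.

\begin{lemma} \label{L:sieve}
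For any subset $\Sigma \subseteq U^\circ$ and any real numbers $r,e$ with $0 \leq 2r \leq e$,
\begin{multline*}
\Bigg| [\Sigma = \emptyset] - \sum_{A \subseteq \Sigma,\ \deg(A) \leq r} (-1)^{\#A} \Bigg| \\
\leq \#\{A \subseteq \Sigma : r < \deg(A) \leq e\} + [\Sigma \text{ has a point of degree} > e].
\end{multline*}
\end{lemma}
\begin{proof}
If $\Sigma$ is empty, the left side is $0$. If $\Sigma$ is nonempty but has no point of degree at most $r$, the left side is $1$, and any point of $\Sigma$ contributes $1$ to the right side. Otherwise, fix $x \in \Sigma$ with $\deg(x) \leq r$. For $x \notin A$, the term indexed by $A$ cancels the term indexed by $A \cup \{x\}$ whenever the latter is present. If only the former is present, then $r < \deg(A \cup \{x\}) \leq 2r$, so $A \cup \{x\}$ is counted on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put
\[
e = \frac{d_1+1}{m+1}, \qquad r = \frac{d_1-z+1}{2(m+1)}, \qquad \rho = \sum_{\deg(A) > r} \beta_A.
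\]
Apply Lemma~\ref{L:sieve} to $\Sigma(\bff)$, multiply the left side by $[\bff|_Z \in T]$, and average over $\bff$. By Corollary~\ref{C:independence} and Lemma~\ref{L:high},
\begin{equation} \label{eq:average}
\Bigg| \frac{\#\mathcal{P}_{\bfd}}{\#S_{\bfd}} - \tau \sum_{\deg(A) \leq r} (-1)^{\#A} \beta_A \Bigg| \leq \rho + O\left(d_k^m q^{-d_1/\max\{m+1,p\}}\right).
\end{equation}
By Lemma~\ref{L:degree}(a), $U$ has at most $(n+1)\delta q^{m\ell}$ closed points of degree $\ell$. Together with \eqref{eq:beta}, this gives
\begin{align*}
\rho \leq \sum_A q^{(\deg(A)-r)/2} \beta_A &= q^{-r/2} \prod_{x \in U^\circ} \left(1 + q^{\deg(x)/2} \beta_x\right) \\
&\leq q^{-r/2} \exp\left( 2(n+1)\delta \sum_{\ell=1}^\infty 2^{-\ell/2} \right) = O(q^{-r/2}).
\end{align*}
In particular, the full sum $\sum_A (-1)^{\#A} \beta_A$ converges absolutely to $\prod_x (1-\beta_x)$. It differs from the sum in \eqref{eq:average} by at most $\rho$, and \eqref{eq:main} follows.
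\end{proof}

\section{Further remarks}

The error in \eqref{eq:main}, like the one in \cite{bk}, is small only if $d_k$ is not too large compared to $d_1$. Since Lemma~\ref{L:high} keeps the degrees separate, a short supplementary argument removes this restriction.

\begin{theorem}
In \eqref{eq:main}, the term $d_k^m q^{-d_1/\max\{m+1,p\}}$ may be replaced by
\[
\Delta = \sum_{i=1}^k d_i^m q^{-d_i/\max\{m+1,p\}}.
\]
Consequently, for fixed $X$ and $Z$, the error tends to $0$ as $d_1 \to \infty$, however quickly the other degrees grow.
\end{theorem}
\begin{proof}
Put $e_i = (d_i+1)/(m+1)$. The term in question entered \eqref{eq:average} as a bound for the probability that $\Sigma(\bff)$ has a point of degree greater than $e_1$, so we need only show that this probability is $O(\Delta)$.

Let $U_i$ be the open subscheme on which $U \cap H_{f_1} \cap \cdots \cap H_{f_i}$ is smooth of dimension $m-i$. For each $i \leq k$, apply Lemma~\ref{L:high} to $(f_1,\dots,f_i)$ with $e = e_i$. Outside an event of probability $O(\Delta)$, we find for every $i$ that all closed points of the $i$-th intersection of degree greater than $e_i$ lie in $U_i$. A point of $\Sigma(\bff)$ of degree $\ell > e_1$ then has $\ell \leq e_k$, so for some $i < k$ it satisfies $e_i < \ell \leq e_{i+1}$ and lies in $U_i$.

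Now fix $i < k$ and condition only on $f_1,\dots,f_i$. By B\'ezout's theorem, the closure of $U_i$ has degree at most $\delta d_1 \cdots d_i \leq \delta d_i^m$. By Lemma~\ref{L:degree}(a), $U_i$ has $O(d_i^m q^{(m-i)\ell})$ closed points of degree $\ell$. For $\ell \leq e_{i+1}$, each of them lies in $\Sigma(\bff)$ with probability at most $2q^{-(m-i+1)\ell}$, by Corollary~\ref{C:independence} and \eqref{eq:beta} applied to $U_i$ and $(f_{i+1},\dots,f_k)$. The sum over $e_i < \ell \leq e_{i+1}$ is $O(d_i^m q^{-e_i}) = O(\Delta)$.
\end{proof}

\end{document}
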